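\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title[Sumsets, conjugate restrictions, and Terao's conjecture]{Sumsets, conjugate restrictions, and Terao's conjecture for arrangements with few points on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N20; Secondary 11B30, 32S22, 52C35}
\keywords{Line arrangement, Terao's conjecture, Ziegler restriction, sums of dilates}

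\begin{document}
\begin{abstract}
We prove Terao's conjecture for every sufficiently large arrangement of $n$ complex lines that is not a union of three pencils and has a line with at most $\exp((\log n)^c)$ intersection points, where $c>0$ is an absolute constant. For arbitrary exponents, the previous criterion of this kind allowed three points. The same conclusion holds when two pencils contain all but $n/300$ of the lines. We write two realisations of one lattice as a single arrangement over $\C\times\C$ and divide its parallel classes into sets of small doubling. The inequalities of Yoshinaga and Abe force almost all of these sets into one linear structure over a number field. The Ziegler restrictions of the two realisations are therefore Galois conjugate. No computer calculation is used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Freeness of a line arrangement is defined through the equations of its lines. Terao's conjecture predicts that it depends only on their incidences. We work over $\C$ and establish the conjecture for a class of lattices in which the number of lines is unbounded. Call an arrangement \emph{triangular} if there are three points such that each of its lines passes through one of them.

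\begin{theorem}\label{thm:main}
There are absolute constants $c,C,n_0>0$ with the following property. Let $\cA$ be a non-triangular arrangement of $n\ge n_0$ lines in $\PP^2_\C$ that satisfies one of these conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item some line $H\in\cA$ contains at most $\exp((\log n)^c)$ intersection points;
\item more generally, for some $2\le k\le\exp((\log n)^c)$, all but at most $k^{-C}n$ lines pass through one of $k$ points of a line $H\in\cA$;
\item all but at most $n/300$ lines pass through one of two points.
\end{enumerate}
If $\cA'$ is a complex line arrangement with the same intersection lattice, then $\cA'$ is free if and only if $\cA$ is free.
\end{theorem}

Monteiro, S\'a Earp and Silva proved the conjecture for seventeen lines \cite{MSS26}. Anghel and Stan have since reached twenty lines, as well as all free arrangements whose smaller exponent is at most nine \cite{AS26}. Both proofs rest on computer enumeration. For an arbitrary number of lines, work of Wakefield and Yuzvinsky \cite{WY07} and Abe \cite{Abe13} settles a lattice with exponents $(1,d_1,d_2)$ if one of its lines has at most $d_2-d_1+3$ points. For equal exponents this stops at three points, and lines with four or five points needed separate searches in \cite{MSS26}. Part (a) replaces three by a function that grows faster than every power of $\log n$. In particular, for each $k$, only finitely many non-triangular lattices with a $k$-point line can violate the conjecture. Part (c) is a two-point counterpart of Dimca's criterion, which requires a single point of multiplicity at least $d_1$ \cite{Dim17}. The theorem concerns large $n$: it complements \cite{MSS26,AS26} and does not decide the case of twenty-one lines.

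Once the lattice is fixed, freeness depends only on the position of the intersection points on one line $H$ \cite{Yos05}. Four or more points have moduli, and the exponents of the restriction to $H$ can jump as the points move. We do not try to locate the jumps. We show that, under the numerical conditions satisfied by a counterexample, the lattice determines these points up to projective equivalence and Galois conjugation; see Theorem~\ref{thm:rigid}. Ruling out a counterexample by conjugacy is also the principle behind the enumeration in \cite[\S3.1]{AS26}.

The proof has three ingredients. First, we send $H$ to infinity and record both realisations at once over $R=\C\times\C$. Concurrent triples become solutions of linear equations, and the slopes act as approximate symmetries of large finite subsets of $R$. Proposition~\ref{prop:field} shows that such symmetries generate a subfield of $R$. The two projections of a subfield are conjugate.

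Second, when two parallel classes contain nearly all lines, the other lines are graphs of affine maps that almost preserve a finite set. Either these maps commute and the arrangement is triangular, or they generate enough translations for Proposition~\ref{prop:field} to apply.

Third, in the remaining case the arrangement is covered by overlapping subarrangements, each with slopes in a number field. They must be shown to fit together. The inequalities of Yoshinaga and Abe bound the concurrences inside each of them, while a counterexample has almost the largest total that these bounds allow. A sum-of-squares identity then forces almost all the subarrangements to contain the same three directions, which allows us to glue them.

Section~\ref{sec:prelim} collects the numerical constraints, and Section~\ref{sec:field} constructs the number field. Section~\ref{sec:two} treats two dominant pencils. Section~\ref{sec:weights} proves the inequality used for gluing, and Section~\ref{sec:three} applies it and completes the proof.

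\section{Restriction to a line and numerical constraints}\label{sec:prelim}

All constants implied by $O(\cdot)$ are absolute. We fix $\eta=1/200$.

\subsection{Counting affine intersections}
Fix $H\in\cA$ and regard the other $N=n-1$ lines as an affine arrangement $\cA^{\mathrm{aff}}$ in $\PP^2\setminus H$. Its parallel classes, or simply \emph{classes}, correspond to the intersection points on $H$. Their sizes are $\mu_1\ge\mu_2\ge\cdots$.

Let $\cB$ be any affine arrangement, with classes of sizes $w_1,\ldots,w_s$, and let $m_P$ be the number of its lines through an affine intersection point $P$. Put
\[
b(\cB)=\sum_P(m_P-1),\qquad \xi(\cB)=\sum_P\binom{m_P-1}{2}.
\]
Counting non-parallel pairs gives
\begin{equation}\label{eq:pairs}
b(\cB)+\xi(\cB)=\sum_{i<j}w_iw_j.
\end{equation}
The Ziegler restriction to $H$ consists of the $s$ points at infinity with multiplicities $w_i$. Its derivation module is free, with exponents $e_1\le e_2$ of sum $|\cB|$ \cite{Zie89}. Yoshinaga's criterion \cite{Yos05} reads
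\begin{equation}\label{eq:yos}
b(\cB)\ge e_1e_2,\quad\text{with equality if and only if $\cB\cup\{H\}$ is free.}
\end{equation}
A vector $w$ with non-negative entries is \emph{balanced} if no entry exceeds the sum of the others. In that case Abe's theorem \cite{Abe13} gives
\begin{equation}\label{eq:abe}
e_2-e_1\le s-2.
\end{equation}

Define
\[
Q(w)=\frac14\Bigl(\sum_iw_i\Bigr)^2-\frac12\sum_iw_i^2.
\]
If $w$ is balanced, put $\widetilde w=w$. Otherwise obtain $\widetilde w$ by lowering the largest entry to the sum of the others.

\begin{lemma}\label{lem:excess}
If $\cB$ has at most $k$ classes, with size vector $w$, then $\xi(\cB)\le Q(\widetilde w)+k^2$.
\end{lemma}

\begin{proof}
If $w$ is balanced, \eqref{eq:yos} and \eqref{eq:abe} give $b(\cB)\ge(|\cB|^2-k^2)/4$, and \eqref{eq:pairs} gives the claim. Otherwise let $w_1$ be the largest entry, and build $\cB$ by adding lines to the first class. A new line increases $b$ by the number of points in which it meets the earlier lines, hence by at least $w_1$. Therefore $\xi(\cB)\le\sum_{1<i<j}w_iw_j=Q(\widetilde w)$.
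\end{proof}

\subsection{Candidate counterexamples}
A \emph{counterexample} is a pair of arrangements with the same lattice, one free with exponents $(1,d_1,d_2)$, $d_1\le d_2$, and the other not free. By results of Abe, every line of a counterexample contains at most $d_1$ intersection points; see \cite[Prop.~2.2]{MSS26}. Since $d_1+d_2=N$, this and \eqref{eq:yos} give the following conditions for every choice of $H$:
\begin{enumerate}[label=(W\arabic*)]
\item $b(\cA^{\mathrm{aff}})\le N^2/4$;
\item every affine line contains at most $N/2$ affine intersection points.
\end{enumerate}
Pencils are free, and we exclude them from now on. A line outside the largest class meets that class in $\mu_1$ points, so (W2) implies $\mu_1\le N/2$.

\subsection{Two realisations at once}
Let $\cA$ and $\cA'$ have the same lattice, and identify corresponding lines. Choose affine coordinates on the complement of $H$ in each plane, and let $R=\C\times\C$ with componentwise operations. A subset of $R$ is \emph{separated} if both projections are injective on it. Equivalently, the difference of any two of its elements is zero or a unit.

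A class determines a linear form up to a scalar in each realisation. We regard such a pair as a vector $\alpha\in R^2$ and call it a \emph{form} of the class; it is unique up to a unit. Forms of two different classes are an $R$-basis of $R^2$, and a form of a third class has unit coordinates in that basis.

Each line of the class has an equation $\alpha=x$ with $x\in R$. Thus, once $\alpha$ is chosen, a set of lines in the class becomes a separated subset of $R$, its set of \emph{values}. Suppose that forms of three different classes satisfy $\alpha_1+\alpha_2+\alpha_3=0$. Three lines with values $x_1,x_2,x_3$ are concurrent in one realisation if and only if they are concurrent in both, that is, if and only if $x_1+x_2+x_3=0$ in $R$.

\begin{definition}\label{def:conj}
The arrangements $\cA$ and $\cA'$ are \emph{conjugate along $H$} if there are a subfield $F\subset R$, containing $(1,1)$ and finite over $\Q$, and a two-dimensional $F$-subspace $V\subset R^2$ containing a form of every class.
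\end{definition}

\begin{lemma}\label{lem:conj}
If $\cA$ and $\cA'$ are conjugate along $H$, then both are free or neither is.
\end{lemma}

\begin{proof}
Use two forms in $V$ from different classes as coordinates. Every class then has a form with coefficients in $F$. The two Ziegler restrictions are thus the images of one multiarrangement over $F$ under the two projections $F\to\C$. Each graded piece of its derivation module is the kernel of a matrix over $F$, and field embeddings preserve rank. Hence the exponents agree, and \eqref{eq:yos} applies.
\end{proof}

Theorem~\ref{thm:main} will follow from a rigidity statement in which freeness is not assumed.

\begin{theorem}\label{thm:rigid}
For suitable absolute constants $c,C,n_0$, let $\cA$ and $\cA'$ be arrangements of $n\ge n_0$ lines with the same lattice, and let $H$ be a line for which \textup{(W1)} and \textup{(W2)} hold. Suppose that $H$ is as in Theorem~\ref{thm:main}\textup{(b)}, or that $\mu_1+\mu_2\ge(1-\eta)N$. Then either $\cA$ and $\cA'$ are conjugate along $H$, or all affine lines outside the two largest classes pass through one affine point.
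\end{theorem}

\section{A number field from small sumsets}\label{sec:field}

\subsection{Additive tools}
The Ruzsa distance between finite non-empty sets $X,Y\subset R$ is
\[
d(X,Y)=\log\frac{|X-Y|}{\sqrt{|X||Y|}}.
\]
It is symmetric and satisfies the triangle inequality. It is unchanged when either set is translated or both are multiplied by the same unit. We use the following facts. The first three are in \cite[Ch.~2]{TV06}, and the last is \cite[Thm.~1.1]{San12} for a torsion-free group. Here $K\ge10$.
\begin{enumerate}[label=(A\arabic*)]
\item If $|X|=|Y|$ and $|Y-X|\le K|Y|$, then a sum of boundedly many of the sets $\pm X,\pm Y$ has at most $K^{O(1)}|Y|$ elements.
\item (Ruzsa covering.) If $|X+Y|\le K|Y|$, then $X$ is covered by at most $K$ translates of $Y-Y$.
\item (Balog--Szemer\'edi--Gowers.) Let $\mathsf E(X)$ count the solutions of $x_1+x_2=x_3+x_4$ in $X$. If $|X|\le N$ and $\mathsf E(X)\ge N^3/K$, then some $X_0\subseteq X$ satisfies $|X_0|\ge N/K^{O(1)}$ and $|X_0-X_0|\le K^{O(1)}|X_0|$.
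\item (Sanders.) If $|Y+Y|\le K|Y|$, then $Y-Y+Y-Y$ contains a proper generalised arithmetic progression of dimension at most $(\log K)^{O(1)}$ and size at least $\exp(-(\log K)^{O(1)})|Y|$.
\end{enumerate}

\subsection{Dilations of a separated set}
Konyagin and {\L}aba \cite{KL06} showed that $Y+\lambda Y$ is much larger than $Y\subset\mathbb R$ when $\lambda$ is transcendental, and Sanders \cite{San12} improved their estimate using Freiman-type structure. The next proposition is a uniform version of this phenomenon for two coordinates.

\begin{proposition}\label{prop:field}
There is an absolute constant $C_0$ with the following property. Let $K\ge10$, and let $Y\subset R$ be a finite separated set with $\log|Y|\ge(\log K)^{C_0}$. Then all units $\lambda$ satisfying $|Y-\lambda Y|\le K|Y|$ lie in one subfield of $R$ that is finite over $\Q$.
\end{proposition}

\begin{proof}
Put $t=\log K>2$, and let $U$ be the set of these units. We may assume that $U$ is not empty. Put $P=Y-Y$. For any $\lambda\in R$, let $\|\lambda\|$ be the logarithm of the least number of translates of $P$ that cover $\lambda P$. By (A1) and (A2), the set $P+P$ is covered by $e^{O(t)}$ translates of $P$, and $\|\lambda\|=O(t)$ for $\lambda\in U$. Composing and adding covers gives
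\begin{equation}\label{eq:norm}
\|\lambda\lambda'\|\le\|\lambda\|+\|\lambda'\|,\qquad
\|\lambda\pm\lambda'\|\le\|\lambda\|+\|\lambda'\|+O(t).
\end{equation}
Binary expansion then gives $\|a\|=O(t\log(2+|a|))$ for every integer $a$.

Apply (A4) and take the longest side of the progression. If $C_0$ is large, we obtain an integer $2\le D\le t^{O(1)}$ and an arithmetic progression
\[
\{v_0+av:0\le a<L\}\subseteq P+P,\qquad v\ne0,\qquad L\ge|Y|^{2/D}.
\]
By symmetry, assume that the first coordinate of $v$ is non-zero. Choose $t\le T\le t^{O(1)}$ so that $\|\theta\|\le T$ whenever $\theta$ is a sum of at most $1+\log_2D$ terms $a\lambda$, with $\lambda\in U$ and integers $0\le a\le D^2$.

\emph{Claim: if $\theta=(\theta_1,\theta_2)$ and $\|\theta\|\le T$, then $\theta_1$ and $\theta_2$ are conjugate algebraic numbers of degree less than $D$.}

Put $S_1=P+P$ and $S_{l+1}=P+P+\theta S_l$. Each step multiplies the number of translates of $P$ needed for a cover by at most $e^{O(T)}$. Hence $|S_l|\le M^l|Y|$ with $M=e^{O(T)}$, and we may assume $4M\le|Y|^{1/D}$ by increasing $C_0$. For an integer $B\le L$, all the sums
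\[
\sum_{i=0}^{l-1}\theta^i(v_0+a_iv),\qquad 0\le a_i<B,
\]
lie in $S_l$. If $B^l>M^l|Y|$, two of them coincide. Then $\theta_1$ is a root of a non-zero integer polynomial of degree less than $l$, with coefficients at most $B$ in absolute value.

Taking $B=L$ and $l=D$ shows that $\theta_1$ is algebraic of degree less than $D$. Let $f$ be its primitive minimal polynomial over $\mathbb Z$. Now take $B=\lceil3M\rceil$ and $l=\lceil\log|Y|\rceil$. The resulting polynomial is divisible by $f$ and has Mahler measure at most $lB$. The coefficients of $f$ are therefore at most $2^DlB$ in absolute value. By \eqref{eq:norm},
\[
\|f(\theta)\|\le t^{O(1)}\log\log|Y|.
\]
For large $C_0$ it follows that
\[
|Y+f(\theta)Y|\le e^{\|f(\theta)\|}\,|Y+P|<|Y|^2.
\]
On the other hand, $f(\theta)=(0,f(\theta_2))$. If $f(\theta_2)\ne0$, the map $(y,y')\mapsto y+f(\theta)y'$ is injective on $Y\times Y$, because $Y$ is separated: the first coordinate recovers $y$, and the second then recovers $y'$. Thus $f(\theta_2)=0$, proving the claim.

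We now construct a primitive element, starting from $\theta=0$. Suppose that some $\lambda\in U$ has $\lambda_1\notin\Q(\theta_1)$. The field $\Q(\theta_1,\lambda_1)$ has fewer than $D^2$ embeddings in $\C$, and each one other than the inclusion fixes $\theta_1+a\lambda_1$ for at most one $a$. So $\theta_1+a\lambda_1$ generates this field for some integer $0\le a\le D^2$. Replace $\theta$ by $\theta+a\lambda$. Each replacement at least doubles the degree of $\theta_1$, so by the claim there are at most $\log_2D$ of them. At the end, $\lambda_1\in\Q(\theta_1)$ for every $\lambda\in U$.

Fix $\lambda\in U$. For each $0\le a\le D^2$, the claim gives an embedding of $\Q(\theta_1)$ sending $\theta_1+a\lambda_1$ to $\theta_2+a\lambda_2$. Two values of $a$ give the same embedding $\sigma$, whence $\sigma(\theta_1)=\theta_2$ and $\sigma(\lambda_1)=\lambda_2$. The first equality shows that $\sigma$ does not depend on $\lambda$. Therefore $U$ lies in the field $\{(x,\sigma(x)):x\in\Q(\theta_1)\}$.
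\end{proof}

\section{Two dominant pencils}\label{sec:two}

When two classes contain nearly all lines, each remaining line passes through many points of the grid that they form. Following Elekes \cite{Ele97}, we view such lines as affine maps and compose them. We use the complex Szemer\'edi--Trotter theorem \cite{Toth15,Zahl15}: for $r\ge2$, at most $O(p^2/r^3+p/r)$ lines contain $r$ or more of $p$ given points of $\C^2$.

\begin{proposition}\label{prop:two}
Theorem~\ref{thm:rigid} holds when $\mu_1+\mu_2\ge(1-\eta)N$.
\end{proposition}

\begin{proof}
Take forms $x,y$ of the two largest classes as coordinates, with value sets $X,Y\subset R$. The other $j\le N/200$ affine lines are graphs $y=g(x)$ of affine maps of $R$ with unit slope. If there are at most three classes, the arrangements are conjugate along $H$ with $F=\Q$. So assume that two of these $j$ lines are not parallel.

By (W2), each map satisfies $|gX\cup Y|\le N/2$. Since $|X|+|Y|=N-j$, this gives $|gX\mathbin{\triangle}Y|\le j$. Let $S$ be the set of all maps $g^{-1}g'$. It is symmetric, contains the identity, and has at least $j$ elements. Moreover,
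\begin{equation}\label{eq:defect}
|\gamma X\setminus X|\le lj\qquad(\gamma\in S^l,\ l\ge1).
\end{equation}

Suppose that the elements of $S$ commute. A pair of non-parallel lines gives an element with exactly one fixed point in $R$, and all of $S$ fixes that point. The $j$ lines are then concurrent, which is the second alternative of the theorem.

Otherwise, a commutator in $S^4$ is a translation by some $\tau\ne0$, and $S$ generates an infinite group. Along a geodesic $1=\gamma_0,\gamma_1,\ldots$ in its Cayley graph, the sets $\gamma_{3i}S$ are disjoint. Hence $|S^l|\ge lj/3$ for every $l$. Put
\[
l=\lfloor N/(100j)\rfloor\ge2,\qquad B=S^l,
\]
so that $|B|\ge N/600$. By \eqref{eq:defect}, an element of $B^{12}$ sends at most $0.12N\le|X|/4$ points of $X$ outside $X$. Two such maps with the same first component agree on at least half of the separated set $X$, so they are equal. Applying Szemer\'edi--Trotter to the graphs of the first components gives $|B^{12}|=O(N)=O(|B|)$.

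Let $Z$ and $Z'$ be the sets of $z\in R$ for which translation by $z$ lies in $B^2$ and in $B^6$, respectively. Then $Z=-Z$ and $0,\tau\in Z$. Also $Z'-Z'\subseteq X-X$, so $Z'$ is separated. Let $\Lambda$ be the set of slopes of the elements of $B$. Two maps with the same slope differ by a translation, and conjugation by a map of slope $\lambda$ multiplies translations by $\lambda$. Therefore
\[
|B|\le|\Lambda||Z|,\qquad |\Lambda||Z'|\le|B^7|,\qquad Z+\Lambda Z\subseteq Z'.
\]
The first two relations give $|Z'|=O(|Z|)$. The third shows that $\Lambda$ is separated, since $\Lambda\tau\subseteq Z'$ and $\tau$ is a unit.

In the first coordinate, the maps $x\mapsto\lambda x+z$ with $\lambda\in\Lambda$ and $z\in Z$ give $|\Lambda||Z|$ distinct lines. Each contains $|Z|\ge2$ points of the projection of $Z\times Z'$. By Szemer\'edi--Trotter there are $O(|Z|)$ such lines. Thus $|\Lambda|=O(1)$ and $N=O(|Z|)$.

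Finally, $|Z-\lambda Z|=O(|Z|)$ for every $\lambda\in\Lambda$. For large $N$, Proposition~\ref{prop:field} places $\Lambda$ in a number field $F\subset R$. Rescale $y$ so that one of the maps $g$ has slope one. Then all their slopes lie in $\Lambda$, and $V=Fx+Fy$ contains a form of every class.
\end{proof}

\section{An inequality for overlapping subarrangements}\label{sec:weights}

The next lemma is a stability statement in the spirit of Fisher's inequality for designs. In its application, $W$ records the class sizes of the whole arrangement and the vectors $g^f$ record those of subarrangements.

\begin{lemma}\label{lem:weights}
Let $W_1\ge\cdots\ge W_r\ge0$ have sum one, with $W_1\le1/2$ and $W_1+W_2\le1-\eta$. Let $(g^f)_f$ be a finite family of balanced vectors in $\mathbb R^r$, and suppose that
\[
\sum_fg^f_ig^f_j\le W_iW_j\quad(i\ne j),\qquad
\sum_fQ(g^f)\ge Q(W)-E,
\]
where $0\le E\le1$. Call $f$ \emph{spanning} if $g^f_1g^f_2g^f_3>0$. Then
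\[
\sum_{f\text{ spanning}}g^f_ig^f_j\ge W_iW_j-r^{O(1)}E^{1/4}\qquad(i\ne j).
\]
\end{lemma}

\begin{proof}
Write $\lesssim$ for an inequality up to a factor $r^{O(1)}$. Note that $r\ge3$ and $W_3\ge\eta/r$.

We first choose unit vectors $z_1,\ldots,z_r\in\mathbb R^3$ such that
\begin{equation}\label{eq:polygon}
\sum_iW_iz_i=0,\qquad c_j:=-\langle z_1,z_j\rangle\ge\eta/r\quad(j\ge2).
\end{equation}
If $(W_2,\ldots,W_r)$ is balanced, its entries are the side lengths of a closed plane polygon. There are then unit vectors $u_j\perp z_1$ with $\sum_{j\ge2}W_ju_j=0$, and we take $z_j=-az_1+\sqrt{1-a^2}\,u_j$, where $a=W_1/(1-W_1)\in[1/r,1]$. Otherwise $W_2>W_*:=W_3+\cdots+W_r\ge\eta$. In this case take $z_1$, $z_2$ and $z_3=\cdots=z_r$ along the sides of a possibly flat triangle with lengths $W_1,W_2,W_*$. The law of cosines gives $c_2\ge1/2$ and $c_3\ge W_*/(2W_1)\ge\eta$.

For every $w\in\mathbb R^r$, expansion gives
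\[
4Q(w)+\Bigl|\sum_iw_iz_i\Bigr|^2=\sum_{i<j}w_iw_j|z_i+z_j|^2.
\]
Regard $g_i=(g_i^f)_f$ as a Euclidean vector, and put $\Delta_{ij}=W_iW_j-\langle g_i,g_j\rangle\ge0$ for $i\ne j$. Summing the identity over the $g^f$ and comparing with the identity for $W$, we obtain
\begin{equation}\label{eq:squares}
\sum_f\Bigl|\sum_ig_i^fz_i\Bigr|^2+\sum_{i<j}\Delta_{ij}|z_i+z_j|^2\le4E.
\end{equation}
All terms are non-negative. Taking components along $z_1$ shows that the vector $e=g_1-\sum_{j\ge2}c_jg_j$ has length at most $2\sqrt E$, and that $\Delta_{ij}\lesssim E$ for distinct $i,j\ge2$.

Since the $g^f$ are balanced, $|g_j|^2\le\sum_{i\ne j}\langle g_i,g_j\rangle\le1$. For $j\ge2$ we have
\[
W_1W_j\ge\langle g_1,g_j\rangle
=c_j|g_j|^2+\sum_{i\ge2,\ i\ne j}c_i(W_iW_j-\Delta_{ij})+\langle e,g_j\rangle.
\]
As $W_1=\sum_{i\ge2}c_iW_i$ by \eqref{eq:polygon}, it follows that $|g_j|^2-W_j^2\lesssim\sqrt E$.

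Put $\rho=g_2/W_2$, so that $|\rho|\lesssim1$. For $j\ge3$,
\[
|g_j-W_j\rho|^2=(|g_j|^2-W_j^2)+\frac{W_j^2}{W_2^2}(|g_2|^2-W_2^2)+\frac{2W_j}{W_2}\Delta_{2j}\lesssim\sqrt E.
\]
Also $g_1-W_1\rho=e+\sum_{j\ge2}c_j(g_j-W_j\rho)$. Therefore
\begin{equation}\label{eq:proportional}
|g_i-W_i\rho|\lesssim E^{1/4}\qquad(1\le i\le r).
\end{equation}
Together with $\Delta_{23}\lesssim E$, this gives $1-|\rho|^2\lesssim E^{1/4}$. At a non-spanning index, one of $g_1,g_2,g_3$ vanishes. By \eqref{eq:proportional}, the restriction of $\rho$ to these indices has length $\lesssim E^{1/4}$. Its restriction to the spanning indices thus has squared length at least $1-r^{O(1)}E^{1/4}$, and another application of \eqref{eq:proportional} proves the lemma.
\end{proof}

\section{Three or more large pencils}\label{sec:three}

It remains to prove Theorem~\ref{thm:rigid} when $H$ is as in Theorem~\ref{thm:main}(b) and
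\begin{equation}\label{eq:nondeg}
\mu_1+\mu_2<(1-\eta)N.
\end{equation}
Put $\eps=2k^{-C}$. Call the $k$ largest classes, or all classes if there are fewer, the \emph{main} classes. At most $\eps N$ affine lines lie outside them; we call these lines \emph{stray}.

The implied constants below do not depend on $C$. We choose $C$ large first, so that $\eps$ is smaller than any fixed negative power of $k$ that we need. We then choose $c$ small and $n_0$ large. In particular, \eqref{eq:nondeg} gives $\mu_3\ge(\eta-\eps)N/k>\eps N$, so classes $1,2,3$ are main.

\subsection{Pieces and links}
By a \emph{triple} we mean three lines of main classes through a common affine point.

\begin{lemma}\label{lem:pieces}
There are a number $K$ with $1/\eps\le K\le\eps^{-O(1)}$ and disjoint sets of lines, called \emph{pieces}, with the following properties. Each piece lies in one main class, and its value set $X$ satisfies $|X|\ge N/K$ and $|X-X|\le K|X|$. At most $\eps N^2$ triples contain a line that belongs to no piece.
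\end{lemma}

\begin{proof}
We remove pieces one at a time. Suppose that the lines still left in one main class form more than $\eps N^2/k^3$ triples with two other fixed main classes. Scale the three forms to have sum zero, and let $X$ and $X',X''$ be the value sets of these remaining lines and of the two full classes. By Cauchy--Schwarz, the number of triples is at most
\[
|X''|^{1/2}\,\mathsf E(X)^{1/4}\,\mathsf E(X')^{1/4}\le N^{5/4}\,\mathsf E(X)^{1/4}.
\]
Thus $\mathsf E(X)\ge(\eps/k^3)^4N^3$, and (A3) supplies a new piece. Its two required properties do not depend on the scaling of the form. When the process stops, sum over the at most $k^3$ choices of classes.
\end{proof}

There are at most $K$ pieces. Since $\log K=O(C\log k)$, we may assume that $K^{10}\le N$.

A \emph{link} is a set of three pieces whose lines form at least $N^2/K^4$ triples. Two pieces in a common link are \emph{neighbours}. A triple is \emph{regular} if its lines lie in the three pieces of a link. The number of irregular triples is at most $\eps N^2+K^3\cdot N^2/K^4\le2\eps N^2$.

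Call a piece \emph{central} if its neighbours contain at least $\eta N/6$ lines in total. We \emph{retain} the links that contain a central piece. Let $\Gamma$ be the graph on the pieces occurring in retained links, in which two pieces are adjacent if a retained link contains both.

\begin{lemma}\label{lem:links}
All but $O(k\eps N^2)$ triples come from retained links. Every component of $\Gamma$ has diameter $O(1)$.
\end{lemma}

\begin{proof}
Let $\ell$ be a line of a non-central piece outside class $1$. Its class has at most $(1-\eta)N/2$ lines, by \eqref{eq:nondeg}. Thus at least $(1+\eta)N/2-\eps N$ lines of main classes cross $\ell$, and they do so in at most $N/2$ points. Hence at least $\eta N/3$ lines lie in a triple with $\ell$. Fewer than $\eta N/6$ of them belong to neighbouring pieces, so $\ell$ lies in at least $\eta N/12$ irregular triples. There are consequently $O(\eps N)$ such lines $\ell$, and each lies in at most $kN$ triples. Every triple of a link that is not retained contains one of them. This proves the first assertion.

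Each vertex of $\Gamma$ is central or adjacent to a central piece, and all links of a central piece are retained. The ball of radius two about any vertex therefore contains at least $\eta N/6$ lines. Balls about every fifth vertex of a geodesic are disjoint, so a geodesic has length at most $30/\eta$.
\end{proof}

\begin{lemma}\label{lem:forms}
For each component of $\Gamma$ there are a number field $F\subset R$ and, for each piece $p$ of the component, a form $\alpha_p$ of its class, with the following property. Let $p,q$ be pieces of the component in different classes. If a line $\ell\in\cA^{\mathrm{aff}}$ of a third class contains at least $N/K^4$ intersections of a line of $p$ with a line of $q$, then $\ell$ has a form in $F\alpha_p+F\alpha_q$.
\end{lemma}

\begin{proof}
For the moment take arbitrary forms, with value sets $X_p$ and $X_q$. A line $\ell$ as in the statement has an equation $a\alpha_p+a'\alpha_q=x$ with units $a,a'$. The set $Z=aX_p\cap(x-a'X_q)$ has at least $N/K^4$ elements. Since $X_p-X_p$ and $X_q-X_q$ have at most $KN$ elements, $Z$ is at distance at most $5\log K$ from both $aX_p$ and $-a'X_q$. Also $d(X_q,-X_q)=O(\log K)$ by (A1). Therefore
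\begin{equation}\label{eq:rich}
d(aX_p,a'X_q)=O(\log K).
\end{equation}

If $p$ and $q$ are adjacent, such a line exists in the third piece of their link, by averaging. Fix one piece of the component, with value set $Y$, and rescale the other forms successively along a tree of shortest paths from it. By \eqref{eq:rich} and Lemma~\ref{lem:links}, we can arrange that $d(X_p,Y)=O(\log K)$ for every $p$ in the component.

With these forms, \eqref{eq:rich} gives $d(Y,(a/a')Y)=O(\log K)$ for all $p,q,\ell$ as in the statement. The set $Y$ is separated and $|Y|\ge N/K\ge\sqrt N$, whereas $\log K=O(C(\log n)^c)$. If $c<1/C_0$ and $n_0$ is large, Proposition~\ref{prop:field} places all the ratios $a/a'$ in one number field $F$. Then $(a/a')\alpha_p+\alpha_q$ is the required form.
\end{proof}

For a retained link $\{p,q,p'\}$, write $a\alpha_p+a'\alpha_q+a''\alpha_{p'}=0$ with unit coefficients. Applying the lemma to each pair of its pieces shows that all ratios of these coefficients lie in $F$. The three forms therefore span a two-dimensional $F$-space.

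\subsection{Gluing the links}
Start from the retained links, viewed as sets of pieces. Whenever two of the current sets share two pieces from different classes, replace them by their union. Call the final sets \emph{patches}. We also regard a patch as the subarrangement formed by its lines. There are at most $K^3$ patches, and they have two properties.
\begin{enumerate}[label=(P\arabic*)]
\item Two non-parallel lines lie in at most one common patch.
\item Each patch $f$ lies in one component of $\Gamma$, and its forms $\alpha_p$ span a two-dimensional space $V_f$ over the field of that component.
\end{enumerate}
The first holds because no further merging is possible. The second is preserved at each step, since the two shared forms are a basis of both spaces.

\begin{lemma}\label{lem:giant}
There is a union $\cG$ of pieces from one component of $\Gamma$ such that $|\cG|\ge0.99N$, the set $\cG$ meets classes $1,2,3$, and the forms $\alpha_p$ of its pieces lie in one two-dimensional $F$-space $V$.
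\end{lemma}

\begin{proof}
Partition the affine lines into at most $k+1$ \emph{parts}: the main classes and the set of stray lines. Let $W$ be the vector of their sizes divided by $N$, in decreasing order. Its first three entries correspond to classes $1,2,3$. By \eqref{eq:pairs} and (W1),
\[
\xi(\cA^{\mathrm{aff}})\ge\frac{N^2}{4}-\frac12\sum_i\mu_i^2\ge N^2Q(W).
\]

Deleting a line lowers $\xi$ by at most $N$, so deleting the stray lines costs at most $\eps N^2$. Afterwards, each point contributes at most $k^2$ to $\xi$. If all triples at a point come from retained links, these links have been merged, and a single patch contains all remaining lines through that point. Lemma~\ref{lem:links} therefore gives
\[
\sum_f\xi(f)\ge N^2Q(W)-O(k^3\eps N^2).
\]
Let $w^f$ count the lines of the patch $f$ in each part, and put $g^f=\widetilde{w^f}/N$. Since $K^3k^2\le\eps N^2$, Lemma~\ref{lem:excess} yields
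\[
\sum_fQ(g^f)\ge Q(W)-O(k^3\eps).
\]
By (P1), the other hypothesis of Lemma~\ref{lem:weights} also holds. Its conclusion and (P1) show that all but $k^{O(1)}\eps^{1/4}N^2$ pairs of lines from different parts lie in a common spanning patch.

Join two lines if they lie in a common spanning patch. We claim that this graph has a component $\cG$ with at least $0.99N$ lines. Otherwise some union $S$ of components has $N/100\le|S|\le N/2$. Let $S_i$ be its intersection with the $i$th part. Every part has at most $N/2$ lines, so at least
\[
N-|S|-(N/2-|S_i|)\ge|S_i|
\]
lines lie outside both $S$ and that part. This produces at least $\sum_i|S_i|^2\ge N^2/(10^4(k+1))$ unjoined pairs from different parts, a contradiction when $C$ is large.

The spanning patches in $\cG$ are connected through shared pieces, so they lie in one component of $\Gamma$ and have the same field $F$. It remains to show that $V_f=V_{f'}$ when two of them share a piece $p$. Each of the two spaces contains forms of classes $1,2,3$, which can be scaled by elements of $F$ to have sum zero. Such a set of three forms is unique up to a common unit of $R$. Hence $V_{f'}=uV_f$ for some unit $u$. Now $\alpha_p=u\beta$ with non-zero $\alpha_p,\beta\in V_f$. Comparing coordinates in a basis of $V_f$ consisting of two forms gives $u\in F$, as required.
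\end{proof}

\subsection{The proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{prop:two}, we may assume \eqref{eq:nondeg}. Take $\cG$ and $V$ from Lemma~\ref{lem:giant}. The space $V$ contains forms of classes $1$ and $2$. Let $\ell$ be a line of any other class, stray or not. That class has at most $N/3$ lines, so at least $(0.99-1/3)N$ lines of $\cG$ cross $\ell$. By (W2), at least $(0.99-1/3-1/2)N>N/7$ pairs of them meet on $\ell$. Some two pieces $p,q$ of $\cG$ account for at least $N/(7K^2)\ge N/K^4$ of these pairs. By Lemma~\ref{lem:forms}, $\ell$ has a form in $F\alpha_p+F\alpha_q=V$. Thus $\cA$ and $\cA'$ are conjugate along $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses depend only on the lattice, so suppose that $\cA$ is free with exponents $(1,d_1,d_2)$ and $\cA'$ is not free. Then (W1) and (W2) hold for every line. Condition (a) is a special case of (b).

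In case (c), let $H$ join the two points. One of them has multiplicity at least $0.49n$, and a line of $\cA$ not through it has at least that many intersection points. Hence $d_1\ge0.49n$. A line outside a free arrangement meets it in at least $d_1+1$ points \cite[Cor.~1.2]{Abe14}. If $H$ were outside $\cA$, it would meet $\cA$ in at most $2+n/300$ points. Thus $H\in\cA$, and $\mu_1+\mu_2\ge N-n/300\ge(1-\eta)N$.

Theorem~\ref{thm:rigid} therefore applies in every case. Its second alternative would make $\cA$ triangular. So the two arrangements are conjugate along $H$, contradicting Lemma~\ref{lem:conj}.
\end{proof}

\begin{remark}\label{rem:triangular}
The proof leaves out only those triangular arrangements in which two pencils have their centres on $H$ and a third, with at most $N/200$ lines outside these two, has its centre off $H$. In particular, (a) and (b) need no hypothesis on triangularity if $H$ contains three points of multiplicity at least three.

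The second alternative of Theorem~\ref{thm:rigid} cannot be removed. For general $g\in\C$, take the lines
\[
x=0,\quad y=0,\quad y=x,\quad y=gx,\quad x=g^i\ (0\le i<m),\quad y=g^i\ (0\le i\le m).
\]
Here $N=2m+5$, $b=(m+2)(m+3)$, and every line has at most $m+2$ affine intersection points. Thus (W1) and (W2) hold, while the cross-ratio of the four points at infinity varies with $g$. For triangular arrangements, see \cite{MV23,AAS26}.
\end{remark}

\begin{remark}\label{rem:scope}
We have not proved Terao's conjecture for all complex line arrangements, and we have not computed $c$, $C$ or $n_0$. There are arbitrarily large sets $Y\subset\mathbb R$ with $|Y-\lambda Y|\le\exp(O(\sqrt{\log|Y|}))|Y|$ for transcendental $\lambda$; see \cite{KL06,CL23}. Proposition~\ref{prop:field} therefore fails for $C_0<2$, and an exponent $c>1/2$ would require a further idea.
\end{remark}

\end{document}
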